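\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oL}{\overline{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\Hom}{\operatorname{Hom}}
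\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[The Tannaka group of the simple $\osp(m|2n)$-supermodules]{The Tannaka group of the simple supermodules for the Lie superalgebra $\osp(m|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo summands of superdimension zero, tensor products of simple $\osp(m|2n)$-supermodules are governed by a pro-reductive group. The Kac--Wakimoto conjecture says which simple supermodules give nonzero representations of this group. For all $m$ and $n$ we determine the semisimple part of its Lie algebra and identify these representations. There is one classical factor for each generic simple supermodule, and an infinite series of orthogonal factors whose vector and spin representations both come from simple supermodules.
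\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G=OSp(m|2n)$ be the complex orthosymplectic supergroup, $\fg$ its Lie superalgebra, and $\F(G)$ the category of finite dimensional $G$-supermodules with even morphisms. As an abelian category $\F(G)$ is well understood \cite{GS1,GS2,ES}. Far less is known about its tensor product.

The basic general fact is the Kac--Wakimoto conjecture \cite{KW}, proved by Serganova \cite{Se}: a simple supermodule $L$ has nonzero superdimension exactly when its atypicality equals the defect of $\fg$. Equivalently, this is when $\C$ is a direct summand of $L\otimes L^*$. Kujawa \cite{Ku} proved the generalization proposed in \cite{GKP}. He deduced that if $L$ and $L'$ are simple of equal atypicality, then $L'$ is a direct summand of $L\otimes X$ for some $X$. These results leave open how a given product $L\otimes L'$ decomposes.

Let $\T(G)$ be the category of direct sums of direct summands of tensor products of simple supermodules. Call a supermodule \emph{negligible} if all its indecomposable summands have superdimension zero, and write $M\equiv N$ if $M$ and $N$ are isomorphic after negligible summands are discarded. The quotient $\oT(G)$ of $\T(G)$ by the negligible morphisms is a semisimple tensor category, whose simple objects are the indecomposables of nonzero superdimension. It is the representation category of a pro-reductive supergroup, and the problem is to describe this supergroup.

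Heidersdorf and Weissauer introduced this problem and studied it for $GL(m|n)$ \cite{HW1,HW2}. They raised it for the other basic supergroups in \cite[Section 1]{HW1}. For $OSp(m|2n)$, the part generated by the natural supermodule was found by Deligne \cite{De3}, and Gorelik and Heidersdorf \cite{GH} proved the semisimplicity theorem needed for an inductive approach. To our knowledge the group had not been described for any orthosymplectic supergroup of defect greater than one.

\subsection{}
Let $k=\min(\lfloor m/2\rfloor,n)\geq 1$ be the defect, and set
\[
G_k=OSp(2k|2k),\qquad R=OSp(m-2k|2n-2k).
\]
The supergroup $R$ is one of $O(r)$, $Sp(2s)$, $OSp(1|2s)$, so $\F(R)$ is semisimple. Our first result is the analogue of the reduction theorem of \cite{HW2}.

\begin{theorem}\label{T:reduction}
Restriction to $R\times G_k$ induces an equivalence of tensor categories
\[
\oT(G)\longrightarrow \F(R)\boxtimes\oT(G_k).
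\]
It takes each simple supermodule of atypicality $k$ to an outer tensor product of simple supermodules.
\end{theorem}

Up to Clifford theory for a subgroup of index two, it remains to study the integrable supermodules for $\fg_k=\osp(2k|2k)$. The simple ones of atypicality $k$ are labelled by the strict partitions $\lambda$ with at most $k$ parts. If $\lambda$ has fewer than $k$ parts there is one, $L(\lambda)$. If it has $k$ parts there are two, $L^{\pm}(\lambda)$; we then call $\lambda$ \emph{signed} and put $L(\lambda)=L^+(\lambda)\oplus L^-(\lambda)$. For unsigned $\lambda$ we let $L^\pm(\lambda)$ mean $L(\lambda)$.

Give these supermodules the parity for which their superdimension is positive. Their images then generate the category $\Rep H_k$ of a pro-reductive group $H_k$. We write $\overline{M}$ for the representation attached to $M$; its dimension is $\sdim M$. Let $\fs_k$ be the Lie algebra of the derived group of the identity component $H_k^0$, and let $\fs(L)$ be its image in $\gl(\oL)$. One has $H_1=\Gm$ by \cite{GQS}, so assume $k\geq 2$.

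Let $\sigma_p=(p,p-1,\dots,1)$, truncated to at most $k$ parts. For $p\geq2$ let $\tau_p$ be obtained from $\sigma_p$ by adding $1$ to its first part. The \emph{special} partitions are
\[
\emptyset,\qquad (2p)\text{ and }\sigma_p\ \ (p\geq1),\qquad \tau_p\ \ (p\geq 2),
\]
together with $(p+q,p-q)$ for $p>q\geq2$ when $k=2$. All other partitions, and their simple supermodules, are called \emph{generic}.

\begin{theorem}\label{T:main}
Let $k\geq2$ and $d_p=\min(2p+1,2k)$. Then
\[
\fs_k\cong\prod_{p\geq1}\fso(d_p)\times\prod_L\fs(L),
\]
where $L$ runs over the generic simple supermodules up to duality. The simple supermodules of atypicality $k$ give pairwise nonisomorphic irreducible $\fs_k$-modules, as follows.
\begin{enumerate}
\item[(a)] Let $L=L^\pm(\lambda)$ be generic. If $\lambda$ is signed and $k$ is odd, then $\fs(L)=\fsl(\oL)$. Otherwise $\fs(L)$ is $\fso(\oL)$ for $|\lambda|$ even and $\fsp(\oL)$ for $|\lambda|$ odd.
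\item[(b)] $\oL(2p)$ is the vector representation and $\oL(\sigma_p)$ the spin representation of the $p$th factor $\fso(d_p)$. For $k\leq p$ the $\oL^\pm(\sigma_p)$ are its half-spin representations.
\item[(c)] $\oL^\pm(\tau_p)\cong\oL(\sigma_1)\otimes\oL^\pm(\sigma_p)$. For $k=2$, also $\oL^\pm(p+q,p-q)\cong\oL^\pm(\sigma_p)\otimes\oL^\mp(\sigma_q)$.
\end{enumerate}
\end{theorem}

The dimensions $\dim\oL$ are given recursively by \eqref{E:unsigned} and \eqref{E:signed} below.

\begin{corollary}\label{C:products}
Let $L_1,\dots,L_r$ be simple $\fg_k$-supermodules of atypicality $k\geq2$. Assume that each generic $L$ of orthogonal type occurs among them fewer than $\frac12\sdim L$ times, as is automatic for $r\leq4$. Then the indecomposable summands of $L_1\otimes\dots\otimes L_r$ of nonzero superdimension correspond, with their multiplicities and superdimensions, to the irreducible summands of the $\fs_k$-module $\oL_1\otimes\dots\otimes\oL_r$.

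In particular, $L_1\otimes L_2$ is multiplicity free modulo negligible summands. If $L_1$ is generic and $L_2\not\cong L_1,L_1^*$, it has exactly one indecomposable summand of nonzero superdimension.
\end{corollary}

We do not determine the character group of $H_k$. In particular we do not decide whether $H_k$ acts with determinant one on the generic orthogonal representations. This is the reason for the hypothesis of the corollary.

\subsection{}
We take from \cite{HW1} the plan of restricting along maps $H_{k-1}\to H_k$ given by the Duflo--Serganova functor and then using tables of small representations. Two further ingredients are needed. In Section~\ref{S:identities} we prove the tensor product identities responsible for parts (b) and (c) of Theorem~\ref{T:main}. In Section~\ref{S:irred} we show that $\oL$ stays irreducible on $H_k^0$; the corresponding point is left as a hypothesis in \cite{HW1}. For this we use three filtrations of the fibre functor. The linear algebra involved is that of Klyachko's toric bundles on the projective plane \cite{Kl} and of Deligne's opposite filtrations \cite{De1}. Theorem~\ref{T:main} is proved in Section~\ref{S:main} and Theorem~\ref{T:reduction} in Section~\ref{S:reduction}.

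\section{Preliminaries}

\subsection{}\label{SS:diagrams}
For $\fg_k$ we use the orthogonal basis $\ve_i,\delta_i$ with $(\ve_i,\ve_i)=1=-(\delta_i,\delta_i)$, and the simple roots
\[
\delta_1-\ve_1,\ \ve_1-\delta_2,\ \dots,\ \ve_{k-1}-\delta_k,\ \delta_k\pm\ve_k
\]
of \cite{GS1,GH}. Then $\rho=0$. The highest weight of $L^+(\lambda)$ is $\sum\lambda_i(\ve_i+\delta_i)$, and that of $L^-(\lambda)$ is obtained by changing the sign of $\ve_k$. These are the simple objects of the principal block. The two signs are conjugate under $G_k$. They are dual to each other if $k$ is odd, and each is self-dual if $k$ is even.

The \emph{diagram} of $\lambda$ at \emph{level} $k$ has $k$ cups on the vertices $0,1,2,\dots$. Take the parts of $\lambda$ in decreasing order, and join each to the nearest unused vertex on its right. Then join the first unused vertices in consecutive pairs by \emph{dotted} cups until there are $k$ cups. The remaining vertices are \emph{free}. This is the arc diagram of \cite{GH}, with the arcs supported at zero drawn as dotted cups. No free vertex lies inside a cup or to the left of a dotted cup, and $\lambda$ is signed exactly when $0$ is free. We identify $\lambda$ with its diagram.

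Put $C<C'$ if $C$ is nested inside $C'$, or if $C'$ is dotted and $C$ lies to its left. This makes the cups into a forest. A minimal cup has the form $(c,c+1)$ and is called a \emph{leaf at $c$}. If $\lambda\neq\emptyset$, its last leaf is at $\lambda_1$. The only diagram whose unique leaf is at $p\geq1$ is $\sigma_p$.

A \emph{subdiagram} $\kappa\subseteq\lambda$ is a lower set of cups. We obtain $\lambda/\kappa$ by deleting these cups and their endpoints, renumbering the vertices, and dotting the cup at $0$ if there is one. A \emph{descendant} of $\lambda$ is a subdiagram $\lambda-C$ with $C$ maximal.

For $k\geq2$ a diagram is determined by its descendants. If there are several, it is their union. If there is only one, say $\nu$, the missing cup joins the first two free vertices of $\nu$ when $\nu$ is unsigned, and is the smallest cup enclosing $\nu$ when $\nu$ is signed.

\subsection{}
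Let $x$ be an odd element with $x^2$ semisimple, and let $M_x$ be the cohomology of $x$ on $\ker(x^2)\subseteq M$. This is a tensor functor, the Duflo--Serganova functor; see \cite{GHSS}. We write $\DS$ for it when $x$ is an isotropic root vector.

\begin{theorem}[{\cite[Theorems A and B and Section 1.3]{GH}}]\label{T:GH}
\leavevmode
\begin{enumerate}
\item[(a)] If $L$ is a simple $G$-supermodule and $x^2=0$, then $L_x$ is semisimple. Over the Lie superalgebra $\fg_x$, it does not contain a simple supermodule together with its parity shift.
\item[(b)] For $\fg_k$, the supermodule $\DS L^\pm(\lambda)$ is a direct sum of simple supermodules of positive superdimension, whose diagrams are the descendants of $\lambda$.
\item[(c)] There are no nonsplit extensions between two simple $\fg_k$-supermodules of positive superdimension.
\end{enumerate}
\end{theorem}

On an indecomposable supermodule the parity of a weight space is, up to a global shift, the sum of its $\delta$-coefficients. With this \emph{natural parity} the superdimension of $L^\pm(\lambda)$ has sign $(-1)^{|\lambda|}$. So by (c) there are no extensions of either parity between $L(\lambda)$ and $L(\mu)$ when $|\lambda|\equiv|\mu|\pmod2$.

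\subsection{}\label{SS:translation}
Let $V$ be the natural supermodule. Let $\mathsf{C}$ be the Casimir element of $\fg_k$, which acts by $(\mu,\mu)$ in highest weight $\mu$. On $V\otimes M$ put
\[
Y=\tfrac12(\mathsf{C}-1\otimes\mathsf{C})=\Omega-\tfrac12,
\]
where $\Omega\in\fg_k\otimes\fg_k$ is the invariant tensor. Its generalized $y$-eigenspace is the translation functor $F_yM$.

A central character is recorded, up to conjugation by $G_k$, by its \emph{core}. For the highest weight $\sum a_i\ve_i+\sum b_i\delta_i$ this is the formal sum $\sum[a_i]-\sum[b_i]$, where $[-c]=[c]$. The functor $F_y$ adds $[y+\frac12]-[y-\frac12]$ to the core.

We need the following known description of translation functors on simple supermodules \cite{GS1,GS2,GH}.

\begin{prop}\label{P:translation}
\leavevmode
\begin{enumerate}
\item[(a)] $F_yL^\pm(\lambda)\neq0$ if and only if $y\neq\frac12$ and $\lambda$ has a leaf at $|y|-\frac12$. In this case $F_yL^\pm(\lambda)$ is simple and determines $L^\pm(\lambda)$.
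\item[(b)] Let $\kappa$ be a diagram with $r\geq1$ cups, and fix a bound on the vertices used by the diagrams below. There are a composite $\theta$ of functors $F_y$ and a typical dominant weight $\xi$ of $\fg_r$, with positive coefficients, which have the following properties at every level $k\geq r$.

We have $\theta L(\lambda)=0$ unless, disregarding dots, $\kappa$ is a subdiagram of $\lambda$. The supermodule $\theta L(\kappa)$ is the sum of the simple supermodule of highest weight $\xi$ and its conjugate. If $\kappa\subsetneq\lambda$, then $\theta L(\lambda)$ is semisimple, and its highest weights are $\xi$ followed by the highest weights of $L(\lambda/\kappa)$. When $\lambda$ is signed, $\theta$ preserves signs.
\end{enumerate}
\end{prop}

The functor $\theta$ removes the cups of $\kappa$ one leaf at a time. The functor $F_{-c-1/2}$ turns a leaf at $c$ into two core symbols, which are then moved far to the right one vertex at a time.

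\subsection{}\label{SS:lifting}
Let $x\in\fg_k\subseteq\fg$ satisfy $x^2=0$ and have rank $k$, so that $M_x$ is an $R$-supermodule.

\begin{lemma}\label{L:negligible}
If $M\in\T(G)$ is indecomposable, then all simple $\operatorname{Lie}(R)$-summands of $M_x$ have the same nonzero superdimension. In particular $M$ is negligible if and only if $M_x=0$.
\end{lemma}

\begin{proof}
Let $\pi\in R$ be the element which acts on the natural supermodule as the parity operator. For simple $M$, Theorem~\ref{T:GH}(a) shows that $\pi$ acts on $M_x$ as the parity operator up to a global sign. This property passes to tensor products and summands. For indecomposable $M$ the summands of $M_x$ have the same central character up to conjugation \cite{Se}, so they are conjugate. Finally, all simple $\operatorname{Lie}(R)$-supermodules have nonzero superdimension.
\end{proof}

The same holds for the identity component of $G_k$. Thus restriction to subgroups containing $G_k$, and the functor $\DS$, preserve negligibility on these categories.

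Let $\T_k^+$ be generated by the $L^\pm(\lambda)$ under sums, summands and tensor products. All its objects have nonnegative superdimension, so its semisimplification is Tannakian \cite[Theorem 7.1]{De2}. This defines $H_k$. In the quotient of $\T_k^+$ by the morphisms which factor through negligible objects, the negligible morphisms form the radical. By \cite[Sections 13--16]{AK} the projection from this quotient to $\Rep H_k$ has a symmetric monoidal section. We use this as follows.

\begin{quote}
A tensor functor on $\T_k^+$ which kills the negligible objects gives a tensor functor on $\Rep H_k$ with the same values on objects.
\end{quote}

\section{Multiplicity Spaces}

\subsection{}\label{SS:filtrations}
Let $j\in\{1,2\}$. Embed $\fg_{k-j}\times\fg_j$ in $\fg_k$, with $\fg_j$ on the last $j$ coordinates. Number the coordinates of $\fg_j$ from $1$. Let $x_i^\pm\in\fg_j$ be root vectors for $\pm(\ve_i-\delta_i)$, normalized so that $z_i=[x_i^+,x_i^-]$ acts on a weight space by the sum of the coefficients of $\ve_i$ and $\delta_i$. Let $u_i$ denote the coefficient of $\ve_i$. We consider
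\[
x=x_1^+,\quad x_1^-,\quad x_1^++x_1^-\quad(j=1),\qquad\qquad x=\partial:=x_1^++x_1^-+x_2^+\quad(j=2).
\]
An integral linear function $\gamma$ of the $u_i$ defines a decreasing filtration of $M$, whose $r$th term is the sum of the weight spaces with $\gamma\geq r$. It induces a filtration of the subquotient $M_x$ by $\fg_{k-j}$-submodules.

These filtrations are compatible with tensor products. Indeed, the K\"unneth isomorphism $M_x\otimes N_x\to(M\otimes N)_x$ respects them. So does its inverse, which is the transpose of the K\"unneth isomorphism for $M^*$ and $N^*$.

\begin{lemma}\label{L:degenerate}
For $M\in\T_k^+$ these filtrations consist of direct summands, and $M_x\cong\DS^jM$ as $\fg_{k-j}$-supermodules.
\end{lemma}

\begin{proof}
For $x=x_1^\pm$ the filtrations come from a grading and there is nothing to prove. Otherwise the filtration for $\gamma=-u_1$ gives a spectral sequence from $\DS^jM$ to $\gr M_x$ with odd differentials. If $M$ is simple it degenerates by Theorem~\ref{T:GH}(b), and $M_x$ is semisimple by Theorem~\ref{T:GH}(c). The equality $\dim M_x=\dim\DS^jM$ and the splitting of the filtrations then pass to tensor products and summands.
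\end{proof}

\begin{lemma}\label{L:multiplicity}
Let $j<k$, and let $\kappa\subset\lambda$ be a subdiagram with $k-j$ cups. There are isomorphisms, respecting all the filtrations at once,
\begin{align*}
\Hom(L^{\beta}(\kappa),L(\lambda)_x)&\cong L(\lambda/\kappa)_x&&\text{if $\lambda$ is unsigned,}\\
\Hom(L^{\beta}(\kappa),L^{\alpha}(\lambda)_x)&\cong L^{\alpha\beta}(\lambda/\kappa)_x&&\text{if $\lambda$ is signed.}
\end{align*}
Here $\alpha,\beta$ are signs, and the supermodules on the right are of level $j$.
\end{lemma}

\begin{proof}
Write $V=V_{k-j}\oplus V_j$. Since $(V_j)_x=0$, we have $(V\otimes M)_x=V_{k-j}\otimes M_x$, and $Y$ induces the operator $Y$ of $\fg_{k-j}$. Hence $(\theta M)_x\cong\theta(M_x)$, compatibly with all the filtrations.

Take $M=L^\alpha(\lambda)$, and take $\theta$ and $\xi$ as in Proposition~\ref{P:translation}(b). The summands of $M_x$ are labelled by subdiagrams of $\lambda$, and $\theta$ kills those not labelled by $\kappa$. So the $\xi$-weight space of $\theta(M_x)$ is the multiplicity space of $L^+(\kappa)$. The $\xi$-weight space of $\theta M$, for the Cartan subalgebra of $\fg_{k-j}$, is $L(\lambda/\kappa)$ or $L^\alpha(\lambda/\kappa)$ respectively. This proves the case $\beta=+$. The other case follows by conjugation with $G_{k-j}$.
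\end{proof}

\subsection{}
At level one write $L[c]$, for $c\in\Z$, for $L^{\operatorname{sgn}c}(|c|)$. These are the atypical simple supermodules of $\osp(2|2)\cong\fsl(2|1)$. The kernel of $z_1$ on $L[c]$ is a line of weight $c(\ve_1-\delta_1)$, and $L[c]\otimes L[c']\equiv L[c+c']$; see \cite{GQS}.

For a maximal cup $C$ let $e=e(C)$ be the number of free vertices to its left. Then $\lambda/(\lambda-C)$ is the cup $(e,e+1)$. Record the grading by $u_1$ with a variable $t$. For $k\geq2$, Lemma~\ref{L:multiplicity} gives
\begin{align}
\DS L(\lambda)&=\bigoplus_{e(C)=0}L(\lambda-C)\oplus\bigoplus_{e(C)>0}(t^e+t^{-e})L(\lambda-C)&&(\lambda\text{ unsigned}),\label{E:unsigned}\\
\DS L^\pm(\lambda)&=\bigoplus_C\bigl(t^{\pm e}L^+(\lambda-C)\oplus t^{\mp e}L^-(\lambda-C)\bigr)&&(\lambda\text{ signed}).\label{E:signed}
\end{align}
In \eqref{E:unsigned} the last dotted cup is maximal and has $e=0$. It is the only cup whose removal can give a signed diagram. In \eqref{E:signed} every $e$ is positive.

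By Section~\ref{SS:lifting} these formulas are the branching rules for a homomorphism $\Gm\times H_{k-1}\to H_k$. They give
\begin{equation}\label{E:dims}
\dim\oL(2p)=d_p,\qquad\dim\oL(\sigma_p)=2^{\min(p,k)},\qquad\dim\oL^\pm(\tau_p)=2\dim\oL^\pm(\sigma_p).
\end{equation}

At level two write partitions as $(b,a)$ with $b>a\geq0$. The weights of $\Gm\times H_1=\Gm^2$ on $\oL^+(b,a)$ are
\begin{equation}\label{E:weights}
\pm(a,b),\qquad\text{and also }\pm(b-2,a)\text{ if }b\geq a+2,
\end{equation}
where $(0,0)$ is counted once. For $\oL^-(b,a)$ the first coordinate changes sign.

\section{Three Tensor Product Identities}\label{S:identities}

\subsection{}
In this section $k\geq2$ and we work up to parity shift. The parities in the final statements are forced by positivity of superdimensions.

Let $z$ be the element of the Cartan subalgebra which acts by the sum of the coefficients of $\ve_1$ and $\delta_1$. Its centralizer is $\gl(1|1)\times\fg_{k-1}$. Write $M^{\tp}$ for the eigenspace of the largest eigenvalue of $z$. For $\lambda\neq\emptyset$ and $\lambda'=(\lambda_2,\lambda_3,\dots)$,
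\[
L^\pm(\lambda)^{\tp}=K(\lambda_1)\boxtimes L^\pm(\lambda').
\]
Here $K(a)$ is the typical simple $\gl(1|1)$-supermodule of highest weight $a(\ve_1+\delta_1)$. Note that $K(a+b)$ is a direct summand of $K(a)\otimes K(b)$.

\begin{lemma}\label{L:top}
Let $M$ be a tensor product of two simple supermodules. Let $L=L^\pm(\lambda)$ with $\lambda\neq\emptyset$, and suppose that $L^{\tp}$ is a direct summand of $M^{\tp}$. If $L$ is not a direct summand of $M$, then $M$ contains a highest weight submodule $N$ with head $L$ and nonzero radical. Any composition factor $L^\pm(\kappa)$ of this radical has $\kappa_1<\lambda_1$, and each leaf of $\kappa$ is at $\lambda_1-1$ or is a leaf of $\lambda'$.
\end{lemma}

\begin{proof}
Suppose every copy of $L^{\tp}$ in $M^{\tp}$ generates a simple submodule. Then the inclusion of $L^{\tp}$ extends to a map $L\to M$. Both $L$ and $M$ are isomorphic to their contragredients, so the projection onto $L^{\tp}$ extends to a map $M\to L$. The composite is the identity on $L^{\tp}$, and $L$ is a summand.

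Otherwise some copy generates a nonsimple submodule $N$. As $N^{\tp}=L^{\tp}$, we have $\kappa_1<\lambda_1$. Moreover $N$ is a quotient of the supermodule parabolically induced from $L^{\tp}$. By the tensor identity, the eigenvalues of $Y$ on $V\otimes N$ are among $\pm\lambda_1\pm\frac12$ and the eigenvalues for $L^\pm(\lambda')$ at level $k-1$. Now apply Proposition~\ref{P:translation}(a).
\end{proof}

\subsection{}\label{SS:nabla}
For a partition $\mu$ of $d$, let $\nabla(\mu)$ be the image of the Schur functor $S_\mu V$ in the quotient of $V^{\otimes d}$ by all insertions of the invariant tensor of $V\otimes V$. On this quotient the successive operators $Y$ act as the Jucys--Murphy elements of the symmetric group, minus $\frac12$. So if $\mu=(a_1,\dots,a_r\mid l_1,\dots,l_r)$ in Frobenius notation, the core of $\nabla(\mu)$ is
\begin{equation}\label{E:core}
\sum_i[a_i]-\sum_i[l_i+1].
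\end{equation}
Also $V\otimes\nabla(\mu)$ is filtered by quotients of the $\nabla(\nu)$ with $\nu=\mu\pm\square$. The insertions involving the new tensor factor give the $\mu-\square$, and the quotient by them gives the $\mu+\square$.

\begin{prop}\label{P:clifford}
If $k>p$, then $L(2p)$ is a direct summand of $L(\sigma_p)\otimes L(\sigma_p)$.
\end{prop}

\begin{proof}
Put $S=L(\sigma_p)$ and $M=S\otimes S\cong\End_\C(S)$. The supermodule $L(\sigma_{p-1})$ of level $k-1$ is self-dual of nonzero superdimension, so $K(2p)\boxtimes\C$ is a summand of $M^{\tp}$.

If the proposition fails, take $N$ as in Lemma~\ref{L:top}, and let $L^\pm(\kappa)$ be a simple quotient of its radical. It extends $L(2p)$, so $|\kappa|$ is odd and $\kappa\neq\emptyset$. By the lemma its last leaf is at $2p-1$. We obtain a contradiction by showing that $F_{2p-1/2}$ kills the principal block component of $M$.

By Proposition~\ref{P:translation}(a), $Y^2=(p+\frac12)^2$ on $V\otimes S$. View $Y$ as a matrix over $U(\fg_k)$; its symbol is the generic matrix $X$ of $\fg_k$. As $\End_\C(S)$ is a quotient of $U(\fg_k)$, its associated graded is a quotient of $S^\bullet(\fg_k)$ by the entries of $X^2$. Under $\fg_k\cong\Lambda^2V$ these entries generate the span of all insertions of the invariant tensor. Since $S^\bullet(\Lambda^2V)$ is the sum of the $S_\mu V$ for $\mu$ with even columns, every composition factor of $M$ occurs in some such $\nabla(\mu)$.

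Suppose that $\nabla(\mu)$ has core zero. Then $a_i=l_i+1$ by \eqref{E:core}. The $i$th column has even length $a_i+i-1$, so $a_i$ is even for $i$ odd. The rows of $\mu$ come in equal pairs and $\mu_r>r\geq\mu_{r+1}$, so $r$ is even and $a_{2i-1}=a_{2i}+1$. Thus $\{a_i\}$ contains both or neither of $2p-1$ and $2p$. By \eqref{E:core}, no partition $\mu\pm\square$ has core $[2p]-[2p-1]$. Hence $F_{2p-1/2}\nabla(\mu)=0$.
\end{proof}

\begin{prop}\label{P:tau}
For $p\geq2$ we have $L(1)\otimes L^\pm(\sigma_p)\equiv L^\pm(\tau_p)$.
\end{prop}

\begin{proof}
Put $S=L^\pm(\sigma_p)$. By \eqref{E:dims} it suffices to show that $L^\pm(\tau_p)$ is a summand. If it is not, Lemma~\ref{L:top} gives a simple submodule $L'\subseteq L(1)\otimes S$ whose leaves are at $p$ or $p-1$. Two such leaves would overlap, so the diagram of $L'$ is $\sigma_{p-1}$ or $\sigma_p$.

In the first case $S$ is a quotient of $L(1)\otimes L'$. The sum of the coefficients of $\delta_1,\ve_1,\delta_2$ is $3p-1$ on the highest weight of $S$, but at most $3p-2$ on the weights of $L(1)\otimes L'$. This is a contradiction.

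In the second case, Proposition~\ref{P:translation}(a) shows that
\[
\Hom(L',V\otimes V\otimes S)=\Hom(V\otimes L',V\otimes S)
\]
is two dimensional if $L'\cong S$ and is zero otherwise. For $L'\cong S$ it is spanned by a map into $\C\otimes S\subseteq S^2V\otimes S$ and the map into $\Lambda^2V\otimes S$ given by the action of $\fg_k$. So all maps $L'\to S^2V\otimes S$ land in $\C\otimes S$. Since $\Ext^1(L',S)=0$, there is no nonzero map $L'\to(S^2V/\C)\otimes S$. But $L(1)$ is the traceless part of $S^2V/\C$, and we again have a contradiction.
\end{proof}

\begin{prop}\label{P:leveltwo}
For $k=2$ and $p>q\geq2$ we have $L^\pm(\sigma_p)\otimes L^\mp(\sigma_q)\equiv L^\pm(p+q,p-q)$.
\end{prop}

\begin{proof}
By conjugation it suffices to treat $M=L^+(\sigma_p)\otimes L^-(\sigma_q)$. Both sides have superdimension $4$, and $K(p+q)\boxtimes L[p-q]$ is a summand of $M^{\tp}$. By Lemma~\ref{L:top} it is enough to show that $M$ has no composition factor $L'=L^\pm(\kappa)$ with $\kappa_1<p+q$.

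Call the highest weight $(m_1,m_2)$ of an $\fso(4)$-constituent a \emph{type}. After the odd reflection in $\delta_1-\ve_1$, the highest weight of $L^+(\sigma_p)$ is
\[
(p+1)\ve_1+(p-1)(\delta_1+\delta_2+\ve_2).
\]
It is orthogonal to the simple roots $\delta_1-\delta_2$ and $\delta_2+\ve_2$. So $L^+(\sigma_p)$ is a quotient of a supermodule induced from a character of the corresponding parabolic subalgebra. The odd roots outside this subalgebra are $-\ve_1\pm\delta_i$ and $\ve_2-\delta_i$. Hence all types of $L^+(\sigma_p)$ satisfy $p-1\leq m_2\leq m_1\leq p+1$. Similarly those of $L^-(\sigma_q)$ satisfy $q-1\leq-m_2\leq m_1\leq q+1$. The Clebsch--Gordan rule, applied to $m_1\pm m_2$, shows that all types of $M$ satisfy
\begin{equation}\label{E:types}
m_1\geq p+q-2,\qquad|m_2|\leq p-q+2.
\end{equation}

In particular $L'$ is nontrivial, say $\kappa=(b,a)$. Odd reflections in $\ve_1-\delta_2$ and $\delta_2\mp\ve_2$ show that $L'$ has the type $(b-1,\pm a)$ and, if $a>0$, the type $(b,\pm(a+1))$. By \eqref{E:types} we get $b=p+q-1$ and $a\leq p-q+1\leq b-2$. Also $L'$ has no type with $m_1<b-1$.

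The isotypic component of type $(b-2,\pm a)$ in $V\otimes L'$ is therefore nonzero. It lies in the tensor product of $V_{\bar0}$ with the component of type $(b-1,\pm a)$. It is stable under $Y$, so only the $\fso(4)$ part of $\Omega$ contributes to the action of $Y$ on it. That part acts by $-(b+1)$. Thus $Y$ has the eigenvalue $-(b+\frac32)$, although $\kappa$ has no leaf at $b+1$.
\end{proof}

\section{Irreducibility}\label{S:irred}

\subsection{}
Let $\mathsf{F}_1,\mathsf{F}_2,\mathsf{F}_3$ be the filtrations of $M_\partial$ defined by
\[
\gamma_1=u_1-u_2,\qquad\gamma_2=-u_1-u_2,\qquad\gamma_3=2u_2.
\]
Write $\partial_1=x_1^+$, $\partial_2=x_1^-$ and $\partial_3=x_2^+$. The $\gamma_i$-degree of $\partial_i$ exceeds that of each of the other two by $2$, and $\gamma_1+\gamma_2+\gamma_3=0$.

\begin{prop}\label{P:indecomposable}
Let $L$ be a simple $\fg_2$-supermodule of atypicality two. Then $L_\partial$ is indecomposable as a vector space with three filtrations.
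\end{prop}

\begin{proof}
We may assume that $L$ is nontrivial. We treat $L=L^+(b,a)$; for $L^-(b,a)$ the roles of $\mathsf{F}_1$ and $\mathsf{F}_2$ are interchanged.

On $D=\ker z_1\cap\ker z_2\subseteq L$ the $\partial_i$ are anticommuting differentials. Since $z_2=[\partial,x_2^-]$, we have $E:=L_\partial=H(D,\partial)$. The weights $(u_1,u_2)$ of $H(D,\partial_1)$ and of $H(D,\partial_2)$ are given by \eqref{E:weights}. Those of $H(D,\partial_3)$ are obtained by interchanging the coordinates, using the Weyl group. All three spaces have the same dimension as $E$.

Let $\{i,j,l\}=\{1,2,3\}$. On $D[t_i,t_j]$ the differential $\partial_l+t_i\partial_i+t_j\partial_j$ is homogeneous, where $t_i$ and $t_j$ have $(\gamma_i,\gamma_j)$-degrees $(-2,0)$ and $(0,-2)$. Its rank at the origin equals its rank at $(1,1)$, which by homogeneity is its generic rank. It is therefore conjugate to $\partial_l$ by a homogeneous automorphism. Specializing at $(1,1)$ and at the coordinate axes gives two facts.
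\begin{enumerate}
\item[(i)] $E$ has a basis adapted to $\mathsf{F}_i$ and $\mathsf{F}_j$, whose degrees are the $(\gamma_i,\gamma_j)$-degrees of $H(D,\partial_l)$.
\item[(ii)] $\gr_{\mathsf{F}_3}E=H(D,\partial_1+\partial_2)$, compatibly with $\mathsf{F}_1$ and $\mathsf{F}_2$.
\end{enumerate}
By Lemma~\ref{L:multiplicity} for $x=x_1^++x_1^-$, the filtrations on the space in (ii) come from a single grading by $(u_1,u_2)$. Consequently:
\begin{enumerate}
\item[(iii)] If $\mathsf{F}_1^r\cap\mathsf{F}_2^s\cap\mathsf{F}_3^v\neq0$ in $E$, then $r+s+v\leq0$. The three degrees of a one dimensional direct summand add up to zero.
\end{enumerate}

\emph{Case $b=a+1$.} The $(\gamma_1,\gamma_2,\gamma_3)$-degrees of $H(D,\partial_1)$ and $H(D,\partial_2)$ are $\pm(-1,-2a-1,2a+2)$. The $(\gamma_1,\gamma_2)$-degrees of $H(D,\partial_3)$ are $\pm(1,-2a-1)$. By (i) the filtrations are given by three distinct lines in the plane $E$, so $E$ is indecomposable.

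\emph{Case $b=a+2$.} Let $E'$ and $E''$ be the planes just described for $(1,0)$ and $(a+1,a)$. If $a>0$, then $E=E'\otimes E''$ by Proposition~\ref{P:tau}. If $a=0$, then $E=S^2E'$ by Proposition~\ref{P:clifford}. In each plane take a basis spanning the lines of $\mathsf{F}_2$ and $\mathsf{F}_3$. In the resulting monomial basis of $E$, the filtrations $\mathsf{F}_2$ and $\mathsf{F}_3$ are opposite complete flags, so an endomorphism preserving them is diagonal. The smallest nonzero term of $\mathsf{F}_1$ is a line with all coordinates nonzero. Hence an endomorphism preserving all three filtrations is scalar.

\emph{Case $c:=b-2>a$.} The degrees of $H(D,\partial_1)$ and $H(D,\partial_2)$ are
\[
\pm(a-b,-a-b,2b),\qquad\pm(c-a,-a-c,2a),
\]
and the $(\gamma_1,\gamma_2)$-degrees of $H(D,\partial_3)$ are
\[
\pm(b-a,-a-b),\qquad\pm(a-c,-a-c).
\]
The extreme degrees $\pm(b-a)$, $\pm(a+b)$, $\pm2b$ of the three filtrations each have multiplicity one. So in a decomposition of $E$ each belongs to just one summand. By (i), consecutive members of the list
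\[
\gamma_1=a-b,\quad\gamma_3=2b,\quad\gamma_2=-a-b,\quad\gamma_1=b-a,\quad\gamma_3=-2b,\quad\gamma_2=a+b
\]
belong to the same summand. Let $E_0$ be a complement of that summand. Its $\gamma_3$-degrees are among $\pm2a$, and on a basis adapted to $\mathsf{F}_1$ and $\mathsf{F}_2$ we have $\gamma_1+\gamma_2=\pm2c$. The first part of (iii) excludes $2c$, so $\dim E_0\leq1$. The second part then gives $E_0=0$.
\end{proof}

\subsection{}
We now pass to arbitrary level.

\begin{theorem}\label{T:irreducible}
The representations $\oL$, for $L$ simple of atypicality $k$, are irreducible and pairwise nonisomorphic over $H_k^0$. For $k\geq2$ the same holds over $\fs_k$.
\end{theorem}

\begin{proof}
This is clear for $k\leq1$. Let $k\geq2$ and $L=L^\pm(\lambda)$, and argue by induction. Let $H$ be the image of $H_k$ in $GL(\oL)$, and write $\oL=\bigoplus W_i$ with the $W_i$ irreducible over $H^0$.

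By Lemma~\ref{L:degenerate} and Section~\ref{SS:lifting}, the functor $M\mapsto\overline{M_\partial}$ gives a homomorphism $\psi:H_{k-2}\to H$ and three tensor filtrations of the fibre functor of $\Rep H$. Each filtration is split by a cocharacter of $H$ \cite[IV.2]{Sa}, and a cocharacter lands in $H^0$. So the decomposition $\bigoplus W_i$ is compatible with all three. For $k=2$, Proposition~\ref{P:indecomposable} now shows that there is only one $W_i$.

Let $k\geq3$. Call a subdiagram $\kappa\subset\lambda$ with $k-2$ cups \emph{good} if $\lambda$ is signed or $\lambda/\kappa$ is unsigned. For good $\kappa$, the multiplicity space of $L^\beta(\kappa)$ in $L_\partial$ is indecomposable, by Lemma~\ref{L:multiplicity} and Proposition~\ref{P:indecomposable}. By induction this is also the multiplicity space over $H_{k-2}^0$. Hence $\oL^\beta(\kappa)$ occurs in only one $W_i$.

The same holds when $\psi$ is replaced by the composite $\varphi:H_{k-2}\to H_{k-1}\to H$. Indeed, by Lemma~\ref{L:degenerate} every character of $H$ has the same pullback along $\varphi$ and $\psi$. So their restrictions to a maximal torus are conjugate in $H$. After conjugating, each $W_i$ has the same character along both.

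By induction, each $W_i$ restricts on $H_{k-1}^0$ to a sum of constituents of \eqref{E:unsigned} or \eqref{E:signed}. Every constituent labelled by a descendant containing $\kappa$ contains $\oL^+(\kappa)$. So for good $\kappa$ all these constituents lie in the same $W_i$.

Suppose that $\lambda$ is signed. Then every $\kappa$ is good, and any two descendants contain a common one. Suppose that $\lambda$ is unsigned, with last dotted cup $C_0$. Then $\lambda-C_0-C$ is good for every other maximal cup $C$. If there is no other maximal cup, every $\kappa$ is good. In all cases there is only one $W_i$.

It remains to separate the representations. Suppose $\oL\cong\overline{L'}$ over $\fs_k$, so that they differ over $H_k^0$ by a character. If $k=2$, the weights \eqref{E:weights} are symmetric about zero, so this character is trivial on $\Gm^2$; and the weights determine $L$. If $k\geq3$, restriction to $\fs_{k-1}$ shows that the two diagrams have the same descendants, so they are equal. Finally, \eqref{E:signed} shows that $\oL^+(\lambda)$ and $\oL^-(\lambda)$ do not differ by a character of $\Gm\times H_{k-1}^0$, since $e>0$.
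\end{proof}

\section{The Lie Algebra \texorpdfstring{$\fs_k$}{s}}\label{S:main}

\subsection{}\label{SS:forms}
Suppose $L=L^\pm(\lambda)$ is self-dual, and give it the natural parity. The module over the even part of $\fg_k$ generated by its highest weight vector has multiplicity one. It is even and orthogonal if $|\lambda|$ is even, and odd and symplectic if $|\lambda|$ is odd. So the invariant form on $L$ is supersymmetric. As $\sdim L$ has sign $(-1)^{|\lambda|}$, the representation $\oL$ is orthogonal for $|\lambda|$ even and symplectic for $|\lambda|$ odd.

\begin{prop}\label{P:special}
We have $\fs(L(2p))=\fso(d_p)$, and $\fs_k$ acts on $\oL(\sigma_p)$ through the spin representation of this quotient. For different $p$ these quotients have no simple factor of $\fs_k$ in common.
\end{prop}

\begin{proof}
The algebra $\fs(L(2p))$ is an irreducible subalgebra of $\fso(d_p)$. For $k=2$ we have $d_p\in\{3,4\}$, and there is no proper one. For $k\geq3$, by induction and \eqref{E:unsigned} it contains a standard $\fso(U)$ with $\dim U\geq\max(3,d_p-2)$. It meets $U\otimes U^\perp$ in $U\otimes P$ for some $P\subseteq U^\perp$, and it preserves $U\oplus P$. Hence $P=U^\perp$ and it equals $\fso(d_p)$.

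Let $k>p$. Write $\oL(\sigma_p)=X\otimes X'$, where the factor $\fso(2p+1)$ acts irreducibly on $X$ and the rest of $\operatorname{Lie}H_k$ acts on $X'$. By Proposition~\ref{P:clifford}, $X$ is nontrivial. Let $m_1$ be the first coordinate of its highest weight. The group $H_1=\Gm$ acts on $\oL(2p)$ with weights $2p,-2p,0,\dots,0$, so it has two weights on $\oL(\sigma_p)$ which differ by $4pm_1$. But its only weights there are $\pm p$. Hence $m_1=\frac12$ and $X$ is the spin representation. By \eqref{E:dims}, $\dim X'=1$.

For $k\leq p$ restrict from level $p+1$. By \eqref{E:unsigned}, the composite $\fs_k\to\fs_{p+1}\to\fso(2p+1)$ is the projection to $\fs(L(2p))=\fso(2k)$ followed by the standard inclusion. So the constituents $\oL^\pm(\sigma_p)$ of the restricted spin representation are the half-spin representations.

If the quotients for $p\neq p'$ shared a simple factor, some $\oL^\pm(\sigma_p)$ would be isomorphic to some $\oL^\pm(\sigma_{p'})$ or, by triality, to $\oL(2p')$. This contradicts Theorem~\ref{T:irreducible}.
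\end{proof}

\subsection{}
For generic supermodules we use the following recognition lemma.

\begin{lemma}\label{L:dynkin}
Let $\fs\subseteq\fsl(E)$ be semisimple and irreducible. Suppose it contains a subalgebra $\fc$ equal to $\fsl(U)$, to $\fsp(U)$, or to $\fso(U)$ with $\dim U\geq9$. Suppose that $E$ is the sum of trivial $\fc$-modules and $v\in\{1,2\}$ modules isomorphic to $U$ or $U^*$. If $v=2$, suppose also that $\dim E\geq9$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\fs$ is $\fsl(E)$, or $\fsp(E)$, or $\fso(E)$ with $\dim E\geq9$.
\item[(b)] $v=2$, $E=\C^2\otimes E'$ and $\fs=\fsl(2)\times\fs'$, with $\fs'$ simple and $\fc\subseteq\fs'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E$ as a tensor product over the simple factors of $\fs$. The highest weight of $U$ is fundamental, so $\fc$ acts nontrivially on only one tensor factor. The product of the dimensions of the others divides $v$. This gives (b) unless $\fs$ is simple.

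If $\fs$ is simple, the Dynkin index of $E$ over $\fs$ divides its index over $\fc$, which is $v$, or $2v$ in the orthogonal case. By the tables in \cite{Dy}, the irreducible representations of index $1$ are the natural ones of $\fsl$ and $\fsp$ and their duals. Those of index $2$ have image $\fso(E)$ or dimension at most $8$. Those of index $4$ have dimension at most $16$. Here index $2$ requires $\dim E\geq9$, and index $4$ requires $\dim E\geq18$.
\end{proof}

\begin{lemma}\label{L:descendants}
Let $\lambda$ be generic of level $k\geq3$, and suppose all its descendants are special. Then $k=3$ and $\lambda$ has at least two maximal cups.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ has just one descendant $\nu$. By Section~\ref{SS:diagrams}, $\nu$ determines $\lambda$. If $\nu$ is signed, it has no free vertex between two cups; this excludes $(p+q,p-q)$ with $q\geq2$. If $\nu=(2p)$, at most one free vertex lies to the left of $2p$, and hence none by parity. In this case and in the cases $\nu=\emptyset,\sigma_p,\tau_p$, the diagram of level $k$ with the same name has $\nu$ as its only descendant. So $\lambda$ is special, a contradiction.

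Now let $k\geq4$ and suppose $\lambda$ has at least two trees. A special diagram of level $k-1\geq3$ is a single tree, unless it is a diagram $(2p)$ consisting of a chain of $k-2$ dotted cups followed by a separate cup. If $\lambda$ had three or more trees, so would some descendant. So it has two, and removing the root of a tree with more than one cup must give such a diagram $(2p)$.

If the right tree had more than one cup, the left tree would thus be the chain of $k-2\geq2$ dotted cups. Removing the root of that chain would give a generic descendant. So the right tree is a single cup, and the left tree is a dotted chain together with a root. This root lies above the cup at $0$, so it is dotted. Thus $\lambda=(2p)$, again a contradiction.
\end{proof}

\begin{prop}\label{P:generic}
Let $L$ be generic. Then $\fs(L)$ is $\fsl(\oL)$, $\fsp(\oL)$ or $\fso(\oL)$, with $\dim\oL$ at least $8$, $4$ or $9$ respectively. This simple factor of $\fs_k$ acts trivially on $\overline{L'}$ for every simple $L'\not\cong L,L^*$.
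\end{prop}

\begin{proof}
At each level the second assertion follows from the first. If two generic supermodules give the same factor, their representations are isomorphic or dual. If $\fs(L)$ is a factor of some $\fso(d_p)$, then $\oL$ is its vector or spin representation. Both situations are settled by Theorem~\ref{T:irreducible}. By Propositions~\ref{P:tau}, \ref{P:leveltwo} and \ref{P:special}, only the $\fso(d_p)$ act on the special representations.

We prove the first assertion by induction on $k$. For $k=2$ we have $\lambda=(b,a)$ with $b-a\geq3$ odd, so $\oL$ is symplectic of dimension $4$. The weights $(a,b)$ and $(b-2,a)$ in \eqref{E:weights} are linearly independent. Hence the image of $\operatorname{Lie}H_2$ is an irreducible subalgebra of $\fsp(4)$ of rank two, and it equals $\fsp(4)$.

\emph{Suppose $k\geq3$ and $\lambda$ has a generic descendant.} Let $U$ be a corresponding $\fs_{k-1}$-constituent of $\oL$, and let $\fc$ be its factor. By induction and \eqref{E:unsigned}--\eqref{E:signed}, $\fc$ acts nontrivially on $v\leq2$ constituents, each isomorphic to $U$ or $U^*$. The same formulas show that some $\fs_{k-1}$-constituent has multiplicity one.

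If $v=2$ and $\dim\oL\leq8$, then $U$ is symplectic of dimension $4$ and $\oL=U\oplus U$, which is thereby excluded. So Lemma~\ref{L:dynkin} applies. In its case (b), the subspace $\C^2\otimes U$ is acted on by no factor of $\fs_{k-1}$ other than $\fc$. So $\fs_{k-1}$ acts trivially on $\C^2$ and all multiplicities are even, which is also excluded. Thus (a) holds. If $\fs(L)=\fsl(\oL)$, then $\lambda$ is signed, so $\dim\oL\geq2\dim U\geq8$.

\emph{Suppose $k\geq3$ and all descendants are special.} By Lemma~\ref{L:descendants}, $k=3$ and $\lambda$ has at least two maximal cups. Let its last two leaves be at $b<c$. Write $E_p^\pm$ for the two dimensional $\fs_2$-module $\oL^\pm(\sigma_p)$, so that $E_1^+=E_1^-=E_1$. By the results already proved, the nontrivial special representations of level two are
\[
E_p^\pm,\qquad\oL(2)=S^2E_1,\qquad\oL^\pm(p+q,p-q)=E_p^\pm\otimes E_q^\mp\quad(p\geq q\geq1,\ p\geq2).
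\]

If $b=0$, then $(c)$ is a descendant, so $c$ is even. As $\lambda\neq(c)$, we have $\lambda=(c,c-1)$ with $c\geq4$. Then $\oL$ restricts to $E_c^+\oplus E_c^-\oplus2(E_{c/2}^+\otimes E_{c/2}^-)$, and Lemma~\ref{L:dynkin} applies to $\fsl(E_c^+)$ with $v=1$.

If $b>0$, the third cup is a leaf at some $a<b$, or it encloses exactly one of the two leaves. Removing it gives the descendant $(c,b)$, so $c-b$ is even. Put $p=(c+b)/2$ and $q=(c-b)/2$. Then $\oL$ contains each of $E_p^+\otimes E_q^-$ and $E_p^-\otimes E_q^+$ once. The other descendants are $(c,a)$ and $(b,a)$, or else one of $\sigma_b$, $\sigma_c$. None involves $E_p^\pm$. So $\dim\oL\geq10$, and Lemma~\ref{L:dynkin} applies with $v=2$ to both $\fsl(E_p^+)$ and $\fsl(E_p^-)$.

In case (b) of the lemma we would have $E_q^-\cong\C^2\cong E_q^+$, so $q=1$. The two leaves are then adjacent, and the third cup is a leaf at $a\leq c-4$. The descendant $(c,a)$ gives a nontrivial constituent $X$ on which $\fsl(E_1)$ acts trivially. From $X\subseteq E_1\otimes E'$ we get $E_1\otimes X\subseteq E'$, and hence $S^2E_1\otimes X\subseteq\oL$. This is not a special representation. Therefore (a) holds.
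\end{proof}

\subsection{}
We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The algebra $\fs_k$ is a product of simple Lie algebras, each acting nontrivially on some $\oL$. Propositions~\ref{P:tau}, \ref{P:leveltwo}, \ref{P:special} and \ref{P:generic} list these factors without repetition, and they prove (b) and (c). By Theorem~\ref{T:irreducible}, $\oL$ is self-dual over $\fs_k$ exactly when $L$ is self-dual. Part (a) follows from Sections~\ref{SS:diagrams} and \ref{SS:forms}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:products}]
An element of $H_k$ normalizes $\fs_k$ and fixes the isomorphism class of every $\oL$, including the half-spin representations. It therefore acts by an inner automorphism on every factor, except possibly the generic orthogonal ones. After multiplication by an element of the derived group of $H_k^0$, it acts on each $\oL_i$ by a scalar, times an orthogonal transformation in the generic orthogonal case. The groups $O(d)$ and $SO(d)$ have the same commutant in $(\C^d)^{\otimes s}$ when $2s<d$. So $H_k$ and $\fs_k$ have the same commutant in $\oL_1\otimes\dots\otimes\oL_r$. The hypothesis holds for $r\leq4$ because $d\geq9$. The last two assertions are read off from Theorem~\ref{T:main}.
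\end{proof}

\section{Arbitrary \texorpdfstring{$m$ and $n$}{m and n}}\label{S:reduction}

\subsection{}
We now prove Theorem~\ref{T:reduction}. It suffices to show that restriction, with negligible summands discarded, is a bijection between the nonnegligible indecomposables on the two sides and takes simple supermodules to simple supermodules. We again work up to parity shift.

Let $G'=G_k$ if $m$ is even and $G'=OSp(2k+1|2k)$ if $m$ is odd. Let $\B$ and $\B'$ be the principal blocks of $G$ and $G'$. We use the block equivalences of \cite[Section 5]{GS1}; see \cite{ES,HNS} for the disconnected groups and \cite{Se} for superdimensions.
\begin{enumerate}
\item[(B1)] Every block of $G$ of atypicality $k$ is the image of $\B$ under an equivalence which is a summand of some $V^{\otimes r}\otimes-$.
\item[(B2)] There is an equivalence $\Psi:\B\to\B'$ which preserves superdimensions up to sign, and $\Psi(M)$ is a $G'$-summand of some $V^{\otimes r}\otimes M$.
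\end{enumerate}
The functor $\Psi$ translates to stable weights and then takes a weight space, as in \cite[Section 4.2]{Ku}.

\begin{lemma}\label{L:step}
If Theorem~\ref{T:reduction} holds for $G'$, then it holds for $G$. In particular it holds when $m$ is even.
\end{lemma}

\begin{proof}
Let $x$ be as in Section~\ref{SS:lifting}. By the first fundamental theorem \cite{LZ}, the functor $M\mapsto M_x$ is full on tensor powers of $V$. So it matches their nonnegligible indecomposable summands $\widetilde{T}$ with the simple $R$-supermodules $T$. The natural $G_k$-supermodule is negligible, so $\widetilde{T}\equiv T\boxtimes\C$ over $R\times G_k$.

Let $M\in\B\cap\T(G)$ be indecomposable and nonnegligible. Modulo negligible summands, $V|_{G'}$ is a sum of trivial supermodules and, for $m$ odd, the natural supermodule $V'$. The latter satisfies $V'\otimes V'\equiv\C$. By (B2), $\Psi(M)$ or the nonnegligible part of $V'\otimes\Psi(M)$ is therefore a summand of $M|_{G'}$. By Lemma~\ref{L:negligible}, $M_x$ is concentrated in one parity. Comparing superdimensions, the complement is killed by $M\mapsto M_x$. Thus
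\[
M|_{G'}\equiv\Psi(M)\qquad\text{or}\qquad M|_{G'}\equiv V'\otimes\Psi(M).
\]

Apply this to simple $M$ and use (B1). We see that, modulo negligible summands, $\T(G)$ restricts into $\T(G')$ and generates it. In particular $\Psi(M)\in\T(G')$. By the theorem for $G'$, we have $M|_{G_k}\equiv\Psi(M)|_{G_k}\equiv\Phi(M)$ for an indecomposable $\Phi(M)\in\T(G_k)$, which is simple if $M$ is. The map $\Phi$ is injective. For $m$ odd this uses that $-1\in G'$ acts trivially on $\B'$, so the action of $O(1)$ is determined by that of $G_k$. Since $\F(R)$ is semisimple, $M\equiv\chi_M\boxtimes\Phi(M)$ over $R\times G_k$ for a character $\chi_M$ of $R$.

The products $\widetilde{T}\otimes M$ thus restrict to the pairwise nonisomorphic indecomposables $(T\otimes\chi_M)\boxtimes\Phi(M)$. In particular each has exactly one nonnegligible summand. By (B1) every nonnegligible indecomposable of $\T(G)$ is such a summand, and every simple one arises from a simple $M$. This proves injectivity and the assertion on simple supermodules. Surjectivity holds because the restrictions generate $\oT(G_k)$ and include all $T\boxtimes\C$.
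\end{proof}

\subsection{}
It remains to treat $G=OSp(2k+1|2k)$. We compare it with $G''=OSp(2k+2|2k)$, for which the theorem is now known.

\begin{lemma}\label{L:onestep}
Every simple $G''$-supermodule with trivial central character restricts, modulo negligible summands, to a simple $G$-supermodule. Every simple $G$-supermodule of atypicality $k$ arises in this way.
\end{lemma}

\begin{proof}
First fix a partition $\mu$ and let $k$ be large. Define $\nabla(\mu)$ for $G$ and $\nabla''(\mu)$ for $G''$ as in Section~\ref{SS:nabla}. Let $W$ be an even vector space of dimension $|\mu|$. The quotient of $S^\bullet(V\otimes W)$ by the invariant quadrics is
\[
A=\bigoplus_\nu\nabla(\nu)\otimes S_\nu W.
\]
Modulo the odd variables these quadrics define the variety of isotropic tuples, a reduced irreducible complete intersection. So they form a regular sequence, and $A$ embeds in the functions on the open orbit of linearly independent isotropic tuples. Thus $\nabla(\nu)$ embeds in the sections of an irreducible homogeneous bundle on an isotropic Grassmannian, and its dual is a highest weight supermodule. In particular $\nabla(\nu)$ has a simple socle $L_\nu$, of multiplicity one. This socle is the image of every nonzero map $\nabla(\nu)^*\to\nabla(\nu)$. The same applies to $A''$, $\nabla''(\mu)$ and $L''_\mu$.

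The extra coordinates $W$ form a regular sequence in $A''$ with quotient $A$. Hence $\gr A''=A\otimes S^\bullet W$. By Pieri's rule, $\nabla''(\mu)|_G$ is filtered by the $\nabla(\nu)$ for which $\mu/\nu$ is a horizontal strip, each occurring once.

For the ordering $\ve_1,\delta_1,\ve_2,\dots$, the partition $(a_i\mid l_i)$ gives the highest weight $\sum(a_i+1)\ve_i+\sum l_i\delta_i$. It has trivial central character for $G''$ exactly when $l_i=a_i+1$, and for $G$ exactly when $l_i=a_i$. The only self-conjugate partition obtained from $\mu=(a_i\mid a_i+1)$ by removing a horizontal strip is $\nu=(a_i\mid a_i)$.

So the component of $L''_\mu|_G$ with trivial central character is the image of a map $\nabla(\nu)^*\to\nabla(\nu)$. The other components have atypicality less than $k$, and so are negligible. As $L''_\mu$ is not negligible, $L''_\mu|_G\equiv L_\nu$.

For arbitrary $k$, apply a power of $\DS$ to this relation at a large level. The functor commutes with restriction and preserves semisimplicity. By \cite[Theorem A]{GH}, every simple supermodule with trivial central character is, up to a twist by the Berezinian, a constituent of the image of some $L''_\mu$, respectively $L_\nu$: one adds crosses at zero to its weight diagram. Each such $G''$-supermodule has only one nonnegligible indecomposable summand over $G_k$, and hence over $G$. The Krull--Schmidt theorem finishes the proof.
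\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
By Lemma~\ref{L:step} we may take $G=OSp(2k+1|2k)$. Under the theorem for $G''$, the simple supermodules with trivial central character correspond to objects $\chi\boxtimes Z$ with $\chi$ a character of $O(2)$. The same then holds for all nonnegligible indecomposable summands $M''$ of their tensor products. So each $M''$ remains indecomposable over $G$, modulo negligible summands.

By Lemma~\ref{L:onestep}, every nonnegligible indecomposable of $\T(G)$ is obtained from some $M''$, and every simple one from a simple $M''$. Its restriction to $O(1)\times G_k$ is $\chi|_{O(1)}\boxtimes Z$. This determines $M''$, since a character of $O(2)$ is determined by its restriction to $O(1)$. Hence restriction is injective on nonnegligible indecomposables. Finally, by Lemma~\ref{L:onestep} and (B1), all of $\T(G'')$ restricts into $\T(G)$ modulo negligible summands. This gives surjectivity.
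\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[AK]{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales}, with an appendix by P.~O'Sullivan, Rend. Sem. Mat. Univ. Padova \textbf{108} (2002), 107--291.

\bibitem[De1]{De1} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[De2]{De2} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem[De3]{De3} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[Dy]{Dy} E.~B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

\bibitem[ES]{ES} M.~Ehrig and C.~Stroppel, \emph{On the category of finite-dimensional representations of $OSp(r|2n)$: Part I}, arXiv:1607.04034.

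\bibitem[GKP]{GKP} N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. \textbf{17} (2011), 453--504.

\bibitem[GH]{GH} M.~Gorelik and Th.~Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, Adv. Math. \textbf{394} (2022); arXiv:2010.14975.

\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova and A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, J. Indian Inst. Sci. \textbf{102} (2022), 961--1000.

\bibitem[GQS]{GQS} G.~G\"otz, T.~Quella and V.~Schomerus, \emph{Representation theory of $\fsl(2|1)$}, J. Algebra \textbf{312} (2007), 829--848.

\bibitem[GS1]{GS1} C.~Gruson and V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. \textbf{101} (2010), 852--892.

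\bibitem[GS2]{GS2} C.~Gruson and V.~Serganova, \emph{Bernstein--Gelfand--Gelfand reciprocity and indecomposable projective modules for classical algebraic supergroups}, Mosc. Math. J. \textbf{13} (2013), 281--313.

\bibitem[HNS]{HNS} Th.~Heidersdorf, J.~Nehme and C.~Stroppel, \emph{Khovanov algebras of type B and tensor powers of the natural $OSp$-representation}, arXiv:2405.11981.

\bibitem[HW1]{HW1} Th.~Heidersdorf and R.~Weissauer, \emph{On classical tensor categories attached to the irreducible representations of the general linear supergroups $GL(n|n)$}, Selecta Math. \textbf{29} (2023), Paper No.~34.

\bibitem[HW2]{HW2} Th.~Heidersdorf and R.~Weissauer, \emph{Semisimplifications and representations of the general linear supergroup}, arXiv:2501.05298.

\bibitem[KW]{KW} V.~G. Kac and M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 415--456.

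\bibitem[Kl]{Kl} A.~A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem[Ku]{Ku} J.~Kujawa, \emph{The generalized Kac--Wakimoto conjecture and support varieties for the Lie superalgebra $\osp(m|2n)$}, arXiv:1112.3384.

\bibitem[LZ]{LZ} G.~I. Lehrer and R.~B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic supergroup}, Comm. Math. Phys. \textbf{349} (2017), 661--702.

\bibitem[Sa]{Sa} N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. \textbf{265}, Springer, 1972.

\bibitem[Se]{Se} V.~Serganova, \emph{On the superdimension of an irreducible representation of a basic classical Lie superalgebra}, Supersymmetry in mathematics and physics, Lecture Notes in Math. \textbf{2027}, Springer, 2011, 253--273.

\end{thebibliography}

\end{document}
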